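\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hs}{\mathcal{H}^{s}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Fn}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\one}[1]{\mathbf{1}_{#1}}

\title[A short proof for the cubic Dirac equation with potential]
{A short proof of global existence for the cubic Dirac equation
with a large potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

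\begin{abstract}
  We give a short proof of the theorems of D'Ancona and Okamoto on the equation
  \[
    i\partial_t u+\D u+V(x)u=\langle\beta u,u\rangle\beta u
  \]
  in three space dimensions: smoothing and endpoint Strichartz estimates for
  the linear flow, and global existence and scattering for small data and for
  large data close to the Lochak--Majorana condition.

  One Carleman inequality for the first order system controls the resolvent
  at all frequencies away from zero. The Strichartz estimate is then read off
  Kirchhoff's formula, and a symmetry of the equation turns the large data
  into small ones. No component of the potential needs to be small.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{eq:NLD}
  i\partial_t u+\D u+V(x)u=\langle\beta u,u\rangle\beta u,
  \qquad u(0,x)=u_0(x),
\end{equation}
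for a spinor $u:\R\times\R^3\to\C^4$. The potential $V(x)$ is a Hermitian
$4\times4$ matrix and, in terms of the Pauli matrices $\sigma_j$,
\[
  \D=-i\alpha\cdot\partial,\qquad
  \alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
  \beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix}.
\]
We write $H=\D+V$. Our aim is to reprove by elementary means the three main
results of D'Ancona and Okamoto \cite[Theorems 1.2, 1.3, 1.5]{DO}.
The spectral assumption is the same as theirs.

\begin{definition}[Resonance at 0]\label{def:res}
  The operator $H$ has a \emph{resonance} at $0$ if the equation $(\D+V)\psi=0$
  has a nonzero solution $\psi\in H^1_{loc}(\R^3\setminus0)$ with
  $|x|^{-\frac12-\sigma}\psi\in L^2$ for all small $\sigma>0$.
\end{definition}

Let $r=|x|$, $\omega=x/r$ and $C_j=\{2^j\le r<2^{j+1}\}$. The size of weights
and potentials is measured by
\[
  [a]:=\sum_{j\in\mathbb Z}2^j\|a\|_{L^\infty(C_j)}
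  \simeq\||x|a\|_{\ell^1L^\infty}.
\]
If $a\ge0$ is radial and $[a]<\infty$, then $\int_0^\infty a\,dr\le[a]$, and
$ra\to0$ both as $r\to0$ and as $r\to\infty$.
Let $\Lambda=(1-\Delta_{\Si^2})^{1/2}$ and $H^s_\omega=H^s(\Si^2)$, and set
\[
  \|f\|_{\Hs}=\|\Lambda^sf\|_{L^2},\qquad
  \|f\|_{Z^s}=\|\Lambda^sf\|_{H^1},\qquad
  \|f\|_{L^\infty_rH^s_\omega}
  =\operatorname*{ess\,sup}_{r>0}\|\Lambda^sf(r\,\cdot)\|_{L^2(\Si^2)}.
\]
Finally let $M^0=L^\infty(\Si^2)$, and $M^s=H^s_\omega$ for $s>1$. Since
$H^s_\omega$ is an algebra for $s>1$, in both cases
\begin{equation}\label{eq:prod}
  \|fg\|_{H^s_\omega}\lesssim\|f\|_{M^s}\|g\|_{H^s_\omega}.
\end{equation}

\medskip
\textbf{Condition (SR)}.
$V=V^*$, $[V]<\infty$, and $H$ has no resonance at $0$.

\smallskip
\textbf{Condition (SR$_s$)}, where $s=0$ or $s>1$.
Condition (SR) holds, and $[b]<\infty$ for the radial function
$b(r):=\|V(r\,\cdot)\|_{M^s}+\|(\partial V)(r\,\cdot)\|_{M^s}$.
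\medskip

\begin{theorem}[Linear estimates]\label{the:lin}
  \leavevmode

  \noindent
  (i) Under Condition (SR), for every $\rho$ with
  $\sum_j\|\rho\|^2_{L^\infty(C_j)}<\infty$,
  \[
    \|\rho|x|^{-1/2}e^{itH}f\|_{L^2_tL^2}\lesssim\|f\|_{L^2}.
  \]

  \noindent
  (ii) Under Condition (SR$_0$),
  \[
    \|e^{itH}f\|_{L^2_tL^\infty_rL^2_\omega}\lesssim\|f\|_{H^1}.
  \]

  \noindent
  (iii) Under Condition (SR$_s$) with $s>1$,
  \[
    \|e^{itH}f\|_{L^2_tL^\infty_rH^s_\omega}
    +\|e^{itH}f\|_{L^\infty_tZ^s}\lesssim\|f\|_{Z^s}.
  \]
\end{theorem}

\begin{theorem}[Small data]\label{the:small}
  Let $V$ satisfy (SR$_s$) with $s>1$. There is $\epsilon_0>0$ such that,
  whenever $\|u_0\|_{Z^s}\le\epsilon_0$, problem \eqref{eq:NLD} has a solution
  \[
    u\in C(\R;Z^s)\cap L^\infty_tZ^s\cap L^2_tL^\infty_x .
  \]
  It is unique in $C(\R;L^2)\cap L^2_tL^\infty_x$, and there exist
  $u_\pm\in Z^s$ with
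  \[
    \lim_{t\to\pm\infty}\|u(t)-e^{itH}u_\pm\|_{Z^s}=0.
  \]
\end{theorem}

To describe the large data, define real linear maps of $\C^4$ by
\begin{equation}\label{eq:defP}
  \Cc z=\gamma\overline z,\qquad P=\tfrac12(I+\Cc),\qquad
  \gamma=\left(\begin{smallmatrix}
    0&0&0&1\\0&0&-1&0\\0&-1&0&0\\1&0&0&0
  \end{smallmatrix}\right).
\end{equation}
Then $\Cc^2=I$, and $P$ projects onto $E=\{z:\gamma z=\overline z\}$. A spinor
with values in $E$ is said to satisfy the \emph{Lochak--Majorana condition}.
Let $\mathcal V$ be the real vector space of Hermitian matrices $M$ with
$\overline M\gamma=-\gamma M$; it contains $\beta$.

\begin{theorem}[Large data]\label{the:large}
  Let $V$ and $\epsilon_0$ be as in Theorem \ref{the:small}, and suppose that
  $V(x)\in\mathcal V$ for all $x$. Then the conclusions of
  Theorem \ref{the:small} hold for every $u_0\in Z^s$ such that
  \begin{equation}\label{eq:product}
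    \|Pu_0\|_{Z^s}\,\|(I-P)u_0\|_{Z^s}\le\epsilon_0^2/4.
  \end{equation}
\end{theorem}

\begin{remark}[The assumptions of \cite{DO} imply ours]
  Condition (V) of \cite{DO} is in force in all three theorems there. Among
  other things it requires that $V=V^*$, that $0$ not be a resonance, that
  $|V|\lesssim|x|^{-1}$, and that $d_k=\||x|^2\D V\|_{L^\infty(C_k)}$ be
  summable. The convolution of $\D V$ with the fundamental solution
  $i\alpha\cdot x/(4\pi|x|^3)$ of $\D$ equals $V$, because the difference is
  harmonic and $O(|x|^{-1})$. Hence
  $2^j\|V\|_{L^\infty(C_j)}\lesssim\sum_k2^{-|j-k|}d_k$, which gives (SR).

  For (ii), \cite{DO} adds $|V|+|\partial V|\lesssim\rho^2/r$, with $\rho$
  radial and as in (i). Since $[\rho^2/r]<\infty$, this gives (SR$_0$).
  For (iii) and the nonlinear results, the assumptions of \cite{DO} include
  $V=A_0\beta+V_0$ with $A_0$ real, $1<s\le2$, and
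  \[
    \|V_0\|_{H^s_\omega}+\|\partial V\|_{H^s_\omega}
    +\|\Delta_{\Si^2}A_0\|_{L^\infty_\omega}\lesssim\rho^2/r
  \]
  on the sphere of radius $r$. As
  $\|A_0\|_{H^s_\omega}\lesssim\|V\|_{L^\infty_\omega}
  +\|V_0\|_{L^\infty_\omega}+\|\Delta_{\Si^2}A_0\|_{L^\infty_\omega}$,
  Condition (SR$_s$) follows. For large data, their assumption
  $V_0\in\mathcal V$ gives $V\in\mathcal V$. We do not use the smallness of
  $V_0$ or the Muckenhoupt condition on $\rho$ imposed in \cite{DO}.
  (The norm $L^2_tH^1$ printed in \cite[Theorem 1.2(iii)]{DO} stands for
  $L^\infty_tH^1$; compare Theorem 3.2 there.)
\end{remark}

\begin{remark}[The threshold for large data]\label{rem:threshold}
  Theorem 1.5 of \cite{DO} asks that $\|(I-P)u_0\|_{Z^s}$ lie below a
  threshold. The statement does not say what the threshold depends on, but the
  proof chooses it in terms of $Pu_0$, see \cite[(6.2)]{DO}.
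  Theorem \ref{the:large} contains this result, with the explicit threshold
  $\epsilon_0^2/(4\|Pu_0\|_{Z^s})$. We do not claim a threshold independent of
  $Pu_0$: as shown in Section \ref{sec:large}, that would be equivalent to
  global existence and scattering for \emph{all} data in $Z^s$.
  Note also that the formula printed for $P$ in \cite{DO} is not a projection,
  and \eqref{eq:defP} is the corrected one. With the printed formula $I-P$ is
  invertible, so the literal statement is contained in Theorem \ref{the:small}.
\end{remark}

For $V=m\beta$ with constant $m$, small data scattering was obtained in
\cite{MNNO} with angular regularity, and in $H^1$ in \cite{BH,BoCa}. Small
potentials were treated in \cite{CD}. Large solutions near the
Lochak--Majorana condition were constructed by Bachelot \cite{Bac}. For
$V=m\beta$, Candy and Herr \cite{CH} obtained a product condition like
\eqref{eq:product} in $H^1$, by solving a coupled system for $Pu$ and
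$(I-P)u$. Large solutions are also the subject of the recent preprint
\cite{CHN}, which we have not been able to consult.

The main difficulty caused by a large potential is the uniform resolvent bound,
since the free Dirac resolvent does not decay at high frequency. In \cite{DO}
the operator is squared. High frequencies are handled by Morawetz identities
for a magnetic Schr\"odinger system, and bounded ones by a radiation estimate
and an extension to systems of the Koch--Tataru theorem \cite{KT}.
Erdo\u gan, Goldberg and Green \cite{EGG} treat continuous short range
potentials by summing the Born series at high frequency with directionally
localized resolvents, and rely on earlier work for intermediate frequencies.
Arita and Ito \cite{AI} have a direct commutator proof, which covers long range
potentials and gives bounds on compact sets of frequencies.

Here a single inequality, \eqref{eq:carl} below, covers high and intermediate
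frequencies together. It involves no derivative of $V$ and needs no separate
theorem on embedded eigenvalues. It is a first order version of the spherical
energy method of Cardoso--Vodev \cite{CV} and Datchev \cite{Dat}. For earlier
weighted inequalities for $\D$ see \cite{BG}, and for related bounds for
magnetic Schr\"odinger operators see \cite{LSV} and its references.
The other ingredients are known ideas in a short form. The passage from the
resolvent to the flow is Kato's \cite{Kato}. The maximal function argument for
the endpoint estimate goes back to \cite{KM,MNNO,CD}. The use of the spin--orbit
operator and the fixed point space follow \cite{CD,DO}. The symmetry behind
Theorem \ref{the:large} was found by Galindo \cite{Gal}, see also \cite{BoCo}.
Only textbook results are used without proof.

Section \ref{sec:smoo} contains the smoothing estimates and
Section \ref{sec:str} the Strichartz estimates. Theorem \ref{the:small} is
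proved in Section \ref{sec:small}. The symmetry is checked in
Section \ref{sec:sym} and applied to large data in Section \ref{sec:large}.

\section{Smoothing estimates}\label{sec:smoo}

If $[V]<\infty$, then $|V|\le\epsilon/r+C_\epsilon$ for every $\epsilon>0$. By
Hardy's inequality and the Kato--Rellich theorem, $H$ is selfadjoint with domain
$H^1$, and $\|f\|_{H^1}\simeq\|Hf\|_{L^2}+\|f\|_{L^2}$. Solutions of evolution
equations are always meant in the sense of Duhamel's formula.

\begin{theorem}\label{the:smoo}
  Assume (SR). Let $a>0$ be radial with $[a]<\infty$, and put $m=\sqrt a$.
  If $\partial_tu=iHu+F$ with $F\in L^1_{loc}(\R;L^2)$, then
  \begin{equation}\label{eq:smoo}
    \|u\|_{L^\infty_tL^2}+\|mu\|_{L^2_tL^2}
    \lesssim\|u(0)\|_{L^2}+\|F/m\|_{L^2_tL^2}.
  \end{equation}
\end{theorem}

Taking $a\ge\rho^2/r$ gives Theorem \ref{the:lin}(i).

\begin{corollary}\label{cor:ang}
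  Assume (SR$_s$), with $s=0$ or $s>1$, and let $m$ be as above. Then $e^{itH}$
  is a strongly continuous group on $Z^s$, and $u=e^{itH}f$ satisfies
  \begin{equation}\label{eq:ang}
    \|u\|_{L^\infty_tZ^s}+\|mu\|_{L^2_t\Hs}+\|m\,\partial u\|_{L^2_t\Hs}
    \lesssim\|f\|_{Z^s}.
  \end{equation}
\end{corollary}

Both statements become stronger when $a$ is enlarged. We may therefore assume
that $a\ge|V|$ and that $a$ is constant on each $C_j$. For $z\notin\R$ put
\[
  R_0(z)=(\D-z)^{-1},\qquad T_0(z)=mR_0(z)m,\qquad
  T(z)=m(H-z)^{-1}m,\qquad U=V/a,
\]
so that $|U|\le1$. We apply $T(z)$ to the dense set of $h\in L^2$ with
$mh\in L^2$. For these $h$ we have $T(z)h\in L^2$ by Hardy's inequality, and the
resolvent identity reads
\begin{equation}\label{eq:resid}
  T(z)h=T_0(z)h-T_0(z)UT(z)h.
\end{equation}
The goal is a bound for $T(z)$ which is uniform near the real axis.

\subsection{The free resolvent}

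The following standard bound is a consequence of Huygens' principle.

\begin{lemma}\label{lem:free}
  If $[m_1^2]$ and $[m_2^2]$ are finite, then
  \begin{equation}\label{eq:free}
    \|m_1R_0(z)m_2\|_{L^2\to L^2}\le4[m_1^2]^{1/2}[m_2^2]^{1/2},
    \qquad z\notin\R.
  \end{equation}
  As $z\to0$, the operator $m_1R_0(z)m_2$ converges in norm to a compact
  operator.
\end{lemma}

\begin{proof}
  For $\Im z>0$ we have $R_0(z)f=i\int_0^\infty e^{izt}e^{-it\D}f\,dt$. If $f$ is
  supported in $\{r\le r_2\}$, the integrand is supported in $\{|r-t|\le r_2\}$.
  The Cauchy--Schwarz inequality in $t$ gives, for $r_1\ge r_2$,
  \[
    \|R_0(z)f\|^2_{L^2(r\le r_1)}
    \le2r_2\int_0^{r_1+r_2}\|e^{-it\D}f\|_{L^2}^2\,dt
    \le4r_1r_2\|f\|_{L^2}^2 .
  \]
  The case $\Im z<0$ is symmetric, and the case $r_1<r_2$ follows by taking
  adjoints. Thus $\one{C_j}R_0(z)\one{C_k}$ has norm at most
  $4\cdot2^{(j+k)/2}$. Summing the squares of the norms of the blocks of
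  $m_1R_0(z)m_2$ we get \eqref{eq:free}.

  By \eqref{eq:free}, it suffices to prove the last claim for bounded $m_1,m_2$
  with compact support. For $\pm\Im z>0$, $R_0(z)$ is the convolution with
  \[
    (\D+z)\frac{e^{\pm iz|x|}}{4\pi|x|}
    =\frac{i\alpha\cdot x}{4\pi|x|^3}+O\Bigl(\frac{|z|}{|x|}\Bigr).
  \]
  On bounded sets the first term is a weakly singular kernel, hence defines a
  compact operator, and the second has Hilbert--Schmidt norm $O(|z|)$.
\end{proof}

\subsection{Large frequencies: an identity on spheres}

The lower bound on the frequency in the next statement is arbitrary.

\begin{proposition}\label{pro:large}
  For every $\lambda_0>0$, the operators $T(\lambda+i\eta)$ are uniformly
  bounded on $L^2$ for $|\lambda|\ge\lambda_0$ and $0<|\eta|\le1$.
\end{proposition}

In the proof, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Si^2;\C^4)$, and a
prime denotes $\partial_r$. Put
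\[
  J=i\alpha\cdot\omega,\qquad
  K=1-\sum_{j<k}\alpha_j\alpha_k(x_j\partial_k-x_k\partial_j);
\]
$\beta K$ is the spin--orbit operator \cite[Section 4.6]{Tha}. Expanding the
product $(\alpha\cdot x)(\alpha\cdot\partial)$ gives
\begin{equation}\label{eq:polar}
  Jr\D u=(\partial_r-K/r)(ru).
\end{equation}
We have $K^*=K$, $J^*=-J$ and $J^2=-1$. By \eqref{eq:polar}, the symmetry of $\D$
and the identity $\D^2=-\Delta$ amount to
\[
  JK=-KJ,\qquad K^2-K=-\Delta_{\Si^2}.
\]
Hence $K$ has the eigenvalues $\ell+1$ and $-\ell$ on spherical harmonics of
degree $\ell\ge1$, while $K=1$ on constants. In particular $|K|\ge1$.

Let $p(r)\ge0$ be integrable, and locally Lipschitz on $(0,\infty)$. Set
$\phi=\int_0^rp$ and
\[
  L=p+K/r+\lambda J,\qquad \kappa^2=p^2+\lambda^2,\qquad
  \nu^2=\kappa^2+r^{-2}.
\]
For $u\in C_c^\infty(\R^3\setminus0)$ define $y=re^\phi u$ and
$g=re^\phi J(\D-\lambda)u$. By \eqref{eq:polar},
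\[
  y'=Ly+g .
\]
We shall differentiate the second of the two functions of $r$
\[
  \En=\|Ly\|^2+\kappa^2\|y\|^2,\qquad
  \Fn=\En+r^{-2}(\Delta_{\Si^2}y,y).
\]
Since $J$ and $K$ anticommute, $L^2=2pL-\kappa^2+K^2/r^2$. Together with
$L'=p'-K/r^2$ and $L^*=L-2\lambda J$, this yields
\begin{gather*}
  (Ly)'=2pLy+(p'-\kappa^2-r^{-2}\Delta_{\Si^2})y+Lg,\\
  L^*L+\kappa^2+r^{-2}\Delta_{\Si^2}=2(p-\lambda J)L+K/r^2 .
\end{gather*}
In $\Fn'$ the terms $\kappa^2\Re(y,Ly)$ and $r^{-2}\Re(\Delta_{\Si^2}y,Ly)$
cancel, and what remains is
\begin{equation}\label{eq:id}
  \Fn'=4p\|Ly\|^2-\frac2{r^3}(\Delta_{\Si^2}y,y)+2p'\Re(y,Ly+py)
  +2\Re\Bigl(g,\,2(p-\lambda J)Ly+\frac{Ky}{r^2}\Bigr).
\end{equation}
The operators $(p\pm\lambda J)/\kappa$ are unitary, so
$\|y\|/r\le\|Ky\|/r\le\|Ly\|+\kappa\|y\|\le\sqrt{2\En}$. Writing
\[
  N=\kappa\|Ly\|+\sqrt\En/r,
\]
we see that the last two terms of \eqref{eq:id} are bounded in absolute value by
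$3|p'|\En/\kappa$ and $4N\|g\|$ respectively, and that
\begin{equation}\label{eq:elem}
  \nu^2\|y\|^2\le3\En,\qquad N\|y\|\le2\En .
\end{equation}

\subsection{Large frequencies: conclusion}

Outside some compact interval $I\subset(0,\infty)$ we have $100a\le1/r$. For
$R>\max I$ define
\[
  p=\frac{\lambda_0}6\log_+\frac Rr,\qquad
  \mu=\begin{cases}1/r,&r<R,\\100a,&r\ge R,\end{cases}
\]
and fix $R$ so large that $(100a)^2\le p/r$ on $I$. Then, for all
$|\lambda|\ge\lambda_0$,
\begin{equation}\label{eq:weights}
  \mu\le1/r,\qquad |p'|\le\mu\kappa/6,\qquad 100a\le\sqrt{\mu(\mu+p)} .
\end{equation}
Let $w$ solve $w'=\mu w$, with $w=r$ for $r\le R$. The functions $w$, $w/r$,
$\phi$ and $rp$ are bounded and do not depend on $\lambda$. Put
\[
  Q=\mu\En+p\|Ly\|^2 .
\]
By \eqref{eq:id} and the first two inequalities in \eqref{eq:weights},
\[
  \frac{(w\Fn)'}w
  \ge\frac\mu2\En+4p\|Ly\|^2
  +\Bigl(\frac2r-\mu\Bigr)\frac{(-\Delta_{\Si^2}y,y)}{r^2}-4N\|g\|
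  \ge\frac Q2-4N\|g\| .
\]
Integration in $r$ gives the Carleman inequality
\begin{equation}\label{eq:carl}
  \int_0^\infty wQ\,dr\le8\int_0^\infty wN\|g\|\,dr .
\end{equation}
Since $\En\le3\kappa^2\|y\|^2+2\|Ky\|^2/r^2$ and $p\lesssim1/r$, Hardy's
inequality gives
\begin{equation}\label{eq:H1}
  \int_0^\infty\En\,dr\lesssim\lambda^2\|u\|_{L^2}^2+\|\partial u\|_{L^2}^2 .
\end{equation}
For fixed $\lambda$ the weights $w\mu$, $w\kappa$, $w/r$ are bounded, so both
sides of \eqref{eq:carl} are continuous on $H^1$. As $C_c^\infty(\R^3\setminus0)$
is dense in $H^1$, \eqref{eq:carl} and \eqref{eq:H1} hold for all $u\in H^1$.

We have $\mu=1/r$ wherever $p\ne0$, whence $(\mu+p)/(\mu r^2)\le2\nu^2$.
Also $(\mu+p)\|Ly\|^2\le Q$ and $\mu\En\le Q$. Using \eqref{eq:elem} we obtain
\begin{equation}\label{eq:NQ}
  N^2\le\frac{6\nu^2}{\mu+p}\,Q,\qquad \mu\nu^2\|y\|^2\le3Q .
\end{equation}

Now fix $r_0>0$, let $f\in L^2$ be supported in $\{r\ge r_0\}$, and take
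$u=(H-z)^{-1}f$ with $z=\lambda+i\eta$. Then $(\D-\lambda)u=f-Vu+i\eta u$, so
\[
  \|g\|\le a\|y\|+|\eta|\,\|y\|+\|re^\phi f\| .
\]
By \eqref{eq:NQ}, \eqref{eq:weights} and \eqref{eq:elem}, the three
contributions to \eqref{eq:carl} satisfy
\[
  8Na\|y\|\le\frac{8\sqrt{18}}{100}\,Q\le\frac Q2,\qquad
  8N|\eta|\,\|y\|\le16|\eta|\En,\qquad
  8N\|re^\phi f\|\le\frac Q4+C\frac{\nu^2}\mu\|re^\phi f\|^2 .
\]
Absorbing the terms with $Q$, we arrive at
\begin{equation}\label{eq:almost}
  \int_0^\infty w\mu\nu^2\|y\|^2dr
  \lesssim\int_0^\infty\frac{w\nu^2}{\mu}\|re^\phi f\|^2dr
  +|\eta|\int_0^\infty\En\,dr .
\end{equation}
We have $\|\partial u\|_{L^2}\lesssim|\lambda|\|u\|_{L^2}+\|f\|_{L^2}$ and, because
$H$ is selfadjoint, $|\eta|\|u\|_{L^2}^2\le\int|f||u|\,dx$. By \eqref{eq:H1}, the
last term of \eqref{eq:almost} is therefore
$\lesssim\lambda^2\int|f||u|\,dx+\|f\|_{L^2}^2$. On $\{r\ge r_0\}$ we have
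$w\simeq e^\phi\simeq1$, $\nu\simeq|\lambda|$ and $\mu\simeq a\lesssim1$,
uniformly in $\lambda$. Let $\Pi=\one{r\ge r_0}$. Dividing \eqref{eq:almost} by
$\lambda^2$ gives
\[
  \|\Pi mu\|_{L^2}^2\lesssim\|f/m\|_{L^2}^2+\|f/m\|_{L^2}\|\Pi mu\|_{L^2}.
\]
In other words, $\Pi T(z)\Pi$ is uniformly bounded.

It remains to remove the cutoffs. By \eqref{eq:free} we can choose $r_0$ so that
$T_0(z)(1-\Pi)$ has norm at most $1/2$ for all $z$. Then \eqref{eq:resid} implies
\begin{equation}\label{eq:remove}
  \|T(z)h\|_{L^2}\lesssim\|h\|_{L^2}+\|\Pi T(z)h\|_{L^2}.
\end{equation}
Taking $h=\Pi h$ we see that $T(z)\Pi$ is uniformly bounded. By duality so is
$\Pi T(\overline z)$, and a second application of \eqref{eq:remove} proves
Proposition \ref{pro:large}.

\subsection{Small frequencies}

This is the only place where the resonance assumption is used.

\begin{proposition}\label{pro:small}
  The operators $T(z)$ are uniformly bounded on $L^2$ for $z\notin\R$ in a
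  neighborhood of $0$.
\end{proposition}

\begin{proof}
  By Lemma \ref{lem:free}, $T_0(z)$ tends in norm to a compact operator $T_0(0)$.
  In view of \eqref{eq:resid} and the Fredholm alternative, it is enough to show
  that $I+T_0(0)U$ is injective.

  Suppose $h+T_0(0)Uh=0$. By Lemma \ref{lem:free} with $m_1=\one{r\le r_1}$, the
  limit $\psi=-\lim_{z\to0}R_0(z)mUh$ exists in $L^2_{loc}(\R^3)$, and
  \begin{equation}\label{eq:growth}
    \|\psi\|_{L^2(r\le r_1)}\lesssim r_1^{1/2}\quad\text{for all }r_1>0.
  \end{equation}
  Moreover $m\psi=h$, and $\D\psi=-mUh=-V\psi$ in the sense of distributions on
  $\R^3$. For a scalar cutoff $\zeta\in C_c^\infty(\R^3)$ it follows that
  $(\D+V)(\zeta\psi)=(\D\zeta)\psi\in L^2$. Since $C_c^\infty$ is a core for the
  selfadjoint operator $H$, this means that $\zeta\psi\in H^1$. By Hardy's
  inequality near the origin and \eqref{eq:growth} at infinity,
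  $|x|^{-\frac12-\sigma}\psi\in L^2$ for $0<\sigma\le1/2$. As $0$ is not a
  resonance, $\psi=0$, and so $h=0$.
\end{proof}

\subsection{Proof of Theorem \ref{the:smoo}}

By Propositions \ref{pro:small} and \ref{pro:large}, the norm of
$T(\lambda+i\eta)$ is at most a constant $C$ for all $\lambda\in\R$ and all small
$\eta\ne0$. We treat $t\ge0$, the other case being symmetric. Let $G\in L^2_tL^2$
have compact support in $[0,\infty)\times(\R^3\setminus0)$, and put
\[
  v(t)=\int_0^te^{i(t-t')H}mG(t')\,dt' .
\]
For $\eta>0$, the Fourier transform in time of $e^{-\eta t}mv$ is
$iT(\lambda-i\eta)$ applied to that of $e^{-\eta t}G$. Plancherel's theorem and
the limit $\eta\to0$ give $\|mv\|_{L^2_tL^2}\le C\|G\|_{L^2_tL^2}$. Consequently
\[
  \Bigl\|\int_0^te^{-it'H}mG\,dt'\Bigr\|_{L^2}^2=\|v(t)\|_{L^2}^2
  =2\Re\int_0^t\!\!\int\langle G,mv\rangle\,dx\,dt'\le2C\|G\|_{L^2_tL^2}^2 .
\]
The dual of the last bound is $\|me^{itH}f\|_{L^2_tL^2}\lesssim\|f\|_{L^2}$.
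Applying these three estimates to truncations of $G=F/m$ we obtain
\eqref{eq:smoo}.

\subsection{Proof of Corollary \ref{cor:ang}}

The operators $\Lambda$ and $K$ commute with the Fourier transform and with
radial multipliers. Multiplication by $\omega_j$ is bounded on $H^s_\omega$, and
$|\xi|=\sum_j\omega_j\xi_j$ for $\omega=\xi/|\xi|$. Hence
\begin{equation}\label{eq:equiv}
  \|f\|_{Z^s}\simeq\|f\|_{\Hs}+\|\partial f\|_{\Hs}.
\end{equation}
Since $K$ anticommutes with $\alpha\cdot\omega$, the operator $|K|$ commutes with
the symbol of $\D$, and so with $e^{it\D}$. On harmonics of degree $\ell$, the
eigenvalues of both $|K|$ and $\Lambda$ are at least $1$ and lie in
$[\ell,\ell+1]$. Thus $|K|^s$ may replace $\Lambda^s$ in our norms, and
$e^{it\D}$ is a strongly continuous group on $\Hs$ and on $Z^s$.

As $\int_0^\infty b\,dr<\infty$, the map $r\mapsto V(r\,\cdot)$ is continuous and
bounded in $M^s$; also $b\lesssim1/r$. By \eqref{eq:prod}, \eqref{eq:equiv} and
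Hardy's inequality, $V$ is a bounded operator on $\Hs$ and on $Z^s$. Therefore
$e^{itH}$ too is a strongly continuous group on these spaces. Every positive
summable sequence is $o(\cdot)$ of another one, so after enlarging $a$ we may
assume that $b\le a$, and that $b/a\to0$ as $r\to0$ and as $r\to\infty$.

We claim that if $\partial_tu=iHu+F$, with $u(0)\in\Hs$ and
$F\in L^1_{loc}(\R;\Hs)$, then
\begin{equation}\label{eq:smoos}
  \|u\|_{L^\infty_t\Hs}+\|mu\|_{L^2_t\Hs}
  \lesssim\|u(0)\|_{\Hs}+\|F/m\|_{L^2_t\Hs}.
\end{equation}
For $s=0$ this is \eqref{eq:smoo}. For $s>1$ we first show that, for every
$\epsilon>0$ and uniformly in $r$,
\begin{equation}\label{eq:comm}
  \|[|K|^s,V(r\,\cdot)]h\|_{L^2_\omega}
  \le a(r)\bigl(\epsilon\|h\|_{H^s_\omega}+C_\epsilon\|h\|_{L^2_\omega}\bigr).
\end{equation}
The functions $V(r\,\cdot)/a(r)$, $r>0$, form a relatively compact subset of
$H^s_\omega$. Given $\delta>0$, each of them is thus within $\delta$ of one of
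finitely many matrices $M$ whose entries are finite sums of spherical harmonics.
By \eqref{eq:prod}, the difference contributes $O(\delta)\|h\|_{H^s_\omega}$ to the
commutator. Multiplication by $M$ changes the degree $\ell$ of a harmonic by a
bounded amount, which changes the eigenvalue of $\Lambda^s$ by
$O((1+\ell)^{s-1})$. So $[\Lambda^s,M]$ is bounded from $H^{s-1}_\omega$ to
$L^2_\omega$. The same holds for $|K|^s-\Lambda^s$, and hence for $[|K|^s,M]$.
Interpolating $H^{s-1}_\omega$ between $L^2_\omega$ and $H^s_\omega$ we get
\eqref{eq:comm}.

Now $v=|K|^su$ solves $\partial_tv=iHv+|K|^sF+i[|K|^s,V]u$. The source belongs to
$L^1_{loc}(\R;L^2)$, so $mv\in L^2_tL^2$ on bounded time intervals, by
\eqref{eq:smoo} for the homogeneous flow and Minkowski's inequality. On any such
interval containing $0$, \eqref{eq:smoo} and \eqref{eq:comm} give
\[
  \|v\|_{L^\infty_tL^2}+\|mv\|_{L^2_tL^2}\lesssim
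  \|u(0)\|_{\Hs}+\|F/m\|_{L^2_t\Hs}
  +\epsilon\|mv\|_{L^2_tL^2}+C_\epsilon\|mu\|_{L^2_tL^2},
\]
with a constant independent of the interval and of $\epsilon$. We absorb the third
term and estimate the fourth by \eqref{eq:smoo}. This proves \eqref{eq:smoos}.

Finally, let $u=e^{itH}f$ with $f\in Z^s$. We apply \eqref{eq:smoos} to $u$, and
then to $\partial_ju$, whose source $F=i(\partial_jV)u$ is continuous in $\Hs$ and
satisfies $\|F/m\|_{L^2_t\Hs}\lesssim\|mu\|_{L^2_t\Hs}$. By \eqref{eq:equiv}, this
gives \eqref{eq:ang}.

\section{The endpoint Strichartz estimate}\label{sec:str}

We need one fact about the operator $\Box=\partial_t^2-\Delta$. Let $m=\sqrt a$ be
as in Theorem \ref{the:smoo}.

\begin{lemma}\label{lem:wave}
  If $\Box v=G_1+G_2$, and $v,G_1,G_2$ vanish for $t\le-1$, then
  \[
    \|v\|_{L^2_tL^\infty_rL^2_\omega}
    \lesssim\|G_1\|_{L^1_tL^2}+[a]^{1/2}\|G_2/m\|_{L^2_tL^2}.
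  \]
\end{lemma}

\begin{proof}
  By linearity we may consider one source $G$ at a time. In Kirchhoff's formula
  \[
    v(t,x)=\int\frac{G(t-|x-x'|,x')}{4\pi|x-x'|}\,dx'
  \]
  write $x=r\omega$, $x'=q\theta$, and replace the angle between $\theta$ and
  $\omega$ by the variable $\tau=|x-x'|$. This gives
  \[
    v(t,r\omega)=\frac1{2r}\int_0^\infty\!\!\int_{|r-q|}^{r+q}
    q\,\bigl(A_cG(t-\tau,q\,\cdot)\bigr)(\omega)\,d\tau\,dq,
    \qquad c=\frac{r^2+q^2-\tau^2}{2rq},
  \]
  where $A_c$ is the mean over the circle $\{\theta:\theta\cdot\omega=c\}$, a
  contraction on $L^2(\Si^2)$. Put
  \[
    g(t,q)=q\|G(t,q\,\cdot)\|_{L^2(\Si^2)},\qquad
    \Gamma(t)=\int_0^\infty g(t-q,q)\,dq .
  \]
  On the domain of integration $|\tau-q|\le r$, so
  \[
    \|v(t,r\,\cdot)\|_{L^2(\Si^2)}\le\frac1{2r}\int_{t-r}^{t+r}\Gamma(t')\,dt' .
  \]
  The Hardy--Littlewood maximal theorem gives
  $\|v\|_{L^2_tL^\infty_rL^2_\omega}\lesssim\|\Gamma\|_{L^2}$. Minkowski's
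  inequality, in the variable $t-q$ or in the variable $q$, yields the two bounds
  \[
    \|\Gamma\|_{L^2}\le\|g\|_{L^1_tL^2_q}=\|G\|_{L^1_tL^2},\qquad
    \|\Gamma\|_{L^2}\le\|g\|_{L^1_qL^2_t}\le[a]^{1/2}\|G/m\|_{L^2_tL^2}.
    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:lin}(ii) and (iii)]
  Let $s=0$ or $s>1$, take $a\ge b$, and let $u=e^{itH}f$ with $f\in Z^s$. The
  bound in $L^\infty_tZ^s$ is part of \eqref{eq:ang}. Differentiating
  $\partial_tu=i\D u+iVu$ in time we find
  \[
    \Box u=-V(\D u+Vu)-\D(Vu).
  \]
  Since $V(r\,\cdot)$ is bounded in $M^s$, \eqref{eq:prod} gives
  $\|\Box u\|_{H^s_\omega}\lesssim
  a(\|u\|_{H^s_\omega}+\|\partial u\|_{H^s_\omega})$ on each sphere. Hence, by
  \eqref{eq:ang},
  \[
    \|m^{-1}\Box u\|_{L^2_t\Hs}+\|u\|_{L^\infty_t\Hs}
    +\|\partial_tu\|_{L^\infty_t\Hs}\lesssim\|f\|_{Z^s}.
  \]
  Let $\chi(t)$ be smooth, equal to $0$ for $t\le-1$ and to $1$ for $t\ge0$. As
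  $\Lambda$ commutes with $\Box$, Lemma \ref{lem:wave} applies to
  $v=\chi\Lambda^su$ with
  \[
    G_1=\Lambda^s(2\chi'\partial_tu+\chi''u),\qquad G_2=\chi\Lambda^s\Box u .
  \]
  This proves the estimate for $t\ge0$. Negative times are treated in the same
  way.
\end{proof}

\section{Small data}\label{sec:small}

To prove Theorem \ref{the:small}, let $X$ be the space of $u\in C(\R;Z^s)$ with
finite norm
\[
  \|u\|_X=\|u\|_{L^\infty_tZ^s}+\|u\|_{L^2_tL^\infty_rH^s_\omega}.
\]
Note that $X\subset L^2_tL^\infty_x$, since $s>1$. Write
$\mathcal N(u)=-i\langle\beta u,u\rangle\beta u$. Problem \eqref{eq:NLD} reads
\begin{equation}\label{eq:duh}
  u=\Phi(u):=e^{itH}u_0+\int_0^te^{i(t-t')H}\mathcal N(u(t'))\,dt' .
\end{equation}
By Theorem \ref{the:lin}(iii) and Minkowski's inequality,
\[
  \|e^{itH}u_0\|_X\lesssim\|u_0\|_{Z^s},\qquad
  \Bigl\|\int_0^te^{i(t-t')H}F\,dt'\Bigr\|_X\lesssim\|F\|_{L^1_tZ^s}.
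\]
To estimate a product of three factors in $L^1_tZ^s$, we use \eqref{eq:equiv}, the
Leibniz rule, and \eqref{eq:prod} on each sphere. One factor (the differentiated
one, if any) goes in $L^\infty_t\Hs$ and the other two in
$L^2_tL^\infty_rH^s_\omega$. The result is
\[
  \|\mathcal N(u)-\mathcal N(v)\|_{L^1_tZ^s}
  \lesssim(\|u\|_X+\|v\|_X)^2\|u-v\|_X .
\]
Thus, for $\epsilon_0$ small, $\Phi$ is a contraction of a ball of radius
$C\epsilon_0$ in $X$. Its fixed point $u$ has $\mathcal N(u)\in L^1_tZ^s$. Setting
$u_\pm=u_0+\int_0^{\pm\infty}e^{-it'H}\mathcal N(u)\,dt'\in Z^s$, we get
\[
  \|u(t)-e^{itH}u_\pm\|_{Z^s}
  \lesssim\Bigl|\int_t^{\pm\infty}\|\mathcal N(u)\|_{Z^s}\,dt'\Bigr|\to0
  \qquad\text{as }t\to\pm\infty .
\]
Two solutions in $C(\R;L^2)\cap L^2_tL^\infty_x$ with the same data, of any size,
satisfy
\[
  \|u(t)-v(t)\|_{L^2}\lesssim\Bigl|\int_0^t
  (\|u\|_{L^\infty}^2+\|v\|_{L^\infty}^2)\|u-v\|_{L^2}\,dt'\Bigr|,
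\]
so they coincide by Gronwall's lemma.

\section{A symmetry of the equation}\label{sec:sym}

For $\tau>0$ consider the real linear map of $\C^4$
\[
  S_\tau=\tau^{-1}P+\tau(I-P),\qquad S_\tau^{-1}=S_{1/\tau}.
\]
It acts boundedly on $Z^s$ and on $X$. These maps form a subgroup of the
$SU(1,1)$ symmetry group of \cite{Gal}.

\begin{lemma}\label{lem:sym}
  If $V(x)\in\mathcal V$ for all $x$, then $S_\tau$ commutes with $e^{itH}$, and
  $\mathcal N(S_\tau z)=S_\tau\mathcal N(z)$ for all $z\in\C^4$.
\end{lemma}

\begin{proof}
  We have $\gamma\overline{\alpha_j}=\alpha_j\gamma$, and $\beta,V\in\mathcal V$.
  So $\Cc$ commutes with $\alpha_j$ and anticommutes with $\beta$, with $V$ and
  with multiplication by $i$. Hence $\Cc$ and $S_\tau$ commute with $i\beta$ and
  with $iH=\alpha\cdot\partial+iV$, and therefore with $e^{itH}$.

  Since $\Cc$ is antiunitary,
  $\langle\beta\Cc z,\Cc z\rangle=-\langle\beta z,z\rangle$. Thus
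  $\langle\beta z,z\rangle=0$ whenever $\Cc z=\pm z$, and for general $z$
  \[
    \langle\beta z,z\rangle=2\Re\langle\beta Pz,(I-P)z\rangle .
  \]
  This real number is unchanged when $z$ is replaced by $S_\tau z$, which proves
  the second claim.
\end{proof}

\section{Large data}\label{sec:large}

Let $u_0$ satisfy \eqref{eq:product}. Then there is $\tau>0$ such that
\[
  \tau^{-1}\|Pu_0\|_{Z^s}\le\epsilon_0/2,\qquad
  \tau\|(I-P)u_0\|_{Z^s}\le\epsilon_0/2 ,
\]
and so $\|S_\tau u_0\|_{Z^s}\le\epsilon_0$. Let $v\in X$ be the solution with data
$S_\tau u_0$ constructed in Section \ref{sec:small}, and let $v_\pm$ be its
scattering states. By Lemma \ref{lem:sym}, $u=S_{1/\tau}v\in X$ solves
\eqref{eq:duh} with data $u_0$, and it scatters with $u_\pm=S_{1/\tau}v_\pm$.
Uniqueness was proved in Section \ref{sec:small}. This proves
Theorem \ref{the:large}.

The same argument justifies Remark \ref{rem:threshold}. For any $u_0\in Z^s$, the
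component $(I-P)S_\tau u_0=\tau(I-P)u_0$ is arbitrarily small when $\tau$ is small.
A threshold independent of $Pu_0$ would therefore give a global scattering
solution with data $S_\tau u_0$, and hence one with data $u_0$.

\end{document}
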